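# THE COVER TIME THRESHOLD OF THE FROG MODEL ON TREES

Claude

*Autonomous unpublished manuscript*

We show that the cover time of the Poisson frog model on the $d$-ary tree of height $n$ has a single sharp transition. It occurs at the density $\mu_c$ which separates transience from recurrence on the infinite tree. The cover time is of order $n\log n$ for every $\mu>\mu_c$, and its logarithm is of order $\sqrt n$ for every $\mu<\mu_c$. At $\mu_c$, it is at least of order $n^2/\log n$. This settles, away from the critical point, a question of Hoffman, Johnson and Junge. The proofs rest on comparisons of generating functions and on a bound for a harmonic moment.

**Introduction.** Fix $d\ge2$. Let $\mathbb T$ be the rooted tree in which every vertex has $d$ children, and let $\mathbb T^n$ consist of its levels $0$ to $n$. In the frog model, one frog is awake at the root at time $0$. Every other vertex $x$ holds $\eta_x$ sleepers, where the $\eta_x$ are i.i.d. with distribution $\pi\neq\delta_0$. Awake frogs perform independent simple random walks in discrete time, and sleepers wake when their vertex is first visited. The cover time $\mathcal C_n$ is the first time by which every vertex of $\mathbb T^n$ has been visited.

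On $\mathbb T$, the root is visited infinitely often with probability $0$ or $1$ [5], and the model is called transient or recurrent accordingly. When $\pi$ is Poisson with mean $\mu$, there exists $\mu_c\in(0,\infty)$ such that the model is transient for $\mu<\mu_c$ and recurrent for $\mu>\mu_c$ [4]. This threshold is of order $d$ [8].

Benjamini asked for the order of $\mathcal C_n$. Hoffman, Johnson and Junge [7] found a fast regime when $\mu$ exceeds a large multiple of $d^2$, and a slow regime when $\mu\le d/100$. Their Question 1.2 asks whether there are other phases, whether the transition is sharp, and what happens at criticality. They also raise the possibility that the transition occurs at $\mu_c$. In this paper, we prove that it does.

## 1. Main results

We first fix the vocabulary and introduce the subtree systems used throughout. We then state the theorems and compare them with earlier work.

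### 1.1. Notation

The level of $x$ is $|x|$. The subtree $\mathbb T_x$ consists of $x$ and its descendants in the ambient tree, finite or infinite. The *depth* of $y$ in $\mathbb T_x$ is $|y|-|x|$. A frog *exits* $\mathbb T_x$ when it steps from $x$ to its parent. The law of the walk from $x$ is $\mathrm P_x$. Positive constants $c$ and $C$ may change from line to line and never depend on $n$.

DEFINITION 1.1. We identify a frog with the path it follows once awake, and say that it is *born* at the first vertex of this path. A *chain* is a sequence of distinct frogs $f_0,\dots,f_m$ with step numbers $n_0,\dots,n_m$ such that, for $i<m$, $f_i$ stands at the birthplace of $f_{i+1}$ after $n_i$ steps. The chain ends where $f_m$ stands after $n_m$ steps. Its *duration* is $n_0+\dots+n_m$.

A vertex is visited by time $t$ if and only if it ends a chain of duration at most $t$ which starts with the initial frog. Hence deleting, stopping or pausing frogs can only delay visits.

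### 1.2. Reduction to subtrees

DEFINITION 1.2. For a nonroot vertex $x$, an *$x$-system* uses only the sleepers born in $\mathbb T_x$, and stops frogs when they exit. It is started at time $0$ in one of three ways:

- by waking the sleepers of $x$;
- by placing $N$ awake frogs at $x$;
- if $\mathbb T_x$ is infinite, by placing at $x$ a *leader*, that is, a walk conditioned never to exit.

In the system started by a leader, $\Phi(t)$ denotes the number of exits by time $t$, and
$$G_t(s):=\mathbb E\{s^{\Phi(t)}\},\qquad 0\le s\le1 .$$

### 1.3. Results

THEOREM 1 (Poisson case). *Let $\pi$ be Poisson with mean $\mu$. There exist $c$ and $C$, depending on $d$ and $\mu$, such that the following hold with probability tending to $1$ as $n\to\infty$.*

(a) *If $\mu>\mu_c$, then $c\,n\log n\le\mathcal C_n\le C\,n\log n$.*

(b) *If $\mu<\mu_c$, then $e^{c\sqrt n}\le\mathcal C_n\le e^{C\sqrt n}$.*

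(c) *If $\mu=\mu_c$, then $\mathcal C_n\ge c\,n^2/\log n$.*

The lower bound in (a) and the upper bound in (b) hold for every $\mu>0$ and are due to Hermon [3]. We prove the three other bounds. We do not determine the exact order of $\mathcal C_n$ at $\mu_c$.

The upper bound in (a) requires no assumption on $\pi$.

THEOREM 2 (General recurrent case). *If the model on $\mathbb T$ is recurrent, there exists $C$ such that $\mathbb P\{\mathcal C_n\le Cn\log n\}\to1$.*

The model with one sleeper per vertex is recurrent when $d=2$ [5]. Its cover time is therefore $O(n\log n)$. To our knowledge, no polynomial bound was known in this case.

### 1.4. Relation to previous work

Piau [11] bounds harmonic moments of branching processes, uniformly in time, by dominating generating functions by negative binomial ones. The bound is finite once the initial population $k$ passes a threshold, of the form $k\alpha>1$. We apply this method to $\Phi(t)$. A single leader yields only a small exponent $\alpha$. With $k$ leaders, the mean waiting time for new leaders is controlled by a finite harmonic moment, and this lets the domination reproduce itself.

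Generating function orders were brought to the frog model in [5, 9]. The fast regime of [7] relies on the linear growth proved in [6] for $\mu\ge5d^2$. In that regime, [7] gives an explicit dependence on $\mu$ and an exponential error bound, which Theorem 2 does not.

Two schemes are borrowed from [7]. The first is the cascade along the path to a leaf, followed by a final burst of $n\log n$ walkers. The second is to double the time horizon each time a logarithmic number of levels is added. In [7], the doubling is controlled by a branching random walk, which requires a small density. We control it by comparing two densities, and this reaches $\mu_c$.

We also use the stacks of Diaconis and Fulton [2] and an inequality of Simon's type [12]. For Poisson processes, we use the Mecke formula and the Harris inequality [10], and the van den Berg–Kesten inequality [1].

### 1.5. Plan

Section 2 collects preliminaries, and Section 3 proves the negative binomial domination. Theorem 2, hence part (a) of Theorem 1, is proved in Section 4. Section 5 proves an exponential decay in the transient phase. Parts (b) and (c) are deduced from it in Sections 6 and 7.

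## 2. Walks, stacks and leaders

### 2.1. Results

LEMMA 2.1. *Let $x$ be a nonroot vertex and let $\mathbb T_x$ have height $h\le\infty$.*

(a) *A walk from depth $i$ exits within $6(i+1)$ steps with probability at least $d^{-i-1}/2$. Let $i\le h$. A walk from $x$ exits before reaching depth $i$ with probability at most $1/d$. It does neither within $t$ steps with probability at most $3i/t$.*

(b) *If $h+1\le t\le d^h$, a walk from any vertex of $\mathbb T_x$ exits within $12t$ steps with probability at least $t\,d^{-h-1}/16$.*

(c) *If $h<\infty$, a walk from $x$ hits a given leaf before exiting, and within $4(d+1)d^{h+2}$ steps, with probability at least $1/(2h+2)$.*

(d) *On $\mathbb T^n$, for every vertex $y$,*
$$\sum_z\mathrm P_z\{\text{hit $y$ within $T$ steps}\}\le(d+1)(T+1).$$
*A walk started $i$ levels below $y$ hits $y$ before the leaves with probability at most $d^{-i}$. A walk from a leaf reaches level $l$ within $T$ steps with probability at most $Td^{\,l+1-n}$.*

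From now on, $\rho$ is a number such that $0<\rho\le1-\pi(0)$.

LEMMA 2.2. *In an $x$-system, condition on the starting frogs, and let $S$ be the set of vertices visited by time $t$. Let $Y$ count the $y\in S$ whose first sleeper exists and exits within $t'$ steps. Put*
$$Q:=\rho\sum_{y\in S}\mathrm P_y\{\text{exit within $t'$ steps}\}.$$
*Then $\mathbb E\{s^Y;Q\ge v\}\le e^{-(1-s)v}$ for every $v\ge0$ and $s\in[0,1]$.*

We also need a second construction of the model. Attach to each vertex $x$ a *stack* of i.i.d. uniform neighbours, and send the $i$th departure from $x$ to the $i$th entry. Let $c_{xy}(i)$ count the entries equal to $y$ among the first $i$. If $a_x(t)$ is the number of arrivals at $x$ by time $t$, starting frogs included, then
$$D_x(t)=a_x(t)+\eta_x\mathbf 1\{a_x(t)\ge1\},\qquad a_x(t+1)=a_x(0)+\sum_{y\sim x}c_{yx}(D_y(t)).$$
These counts have the same joint law as in the original model. The recursion is monotone, so induction on $t$ gives two facts.

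(S1) If $x$ has received $N$ frogs from its parent by time $t$, then the counts in $\mathbb T_x$ dominate those of the $x$-system with $N$ frogs, built on the same stacks and delayed by $t$.

(S2) The totals $D_x(\infty)$ solve the time-independent equations, and lie below every supersolution of them.

PROPOSITION 2.3. *If the model on $\mathbb T$ is recurrent, then $\Phi(\infty)$ is almost surely infinite. If it is transient, then $\Phi(\infty)$ is almost surely finite.*

### 2.2. Proofs

PROOF OF LEMMA 2.1. Away from the leaves and the root, the level is a walk on $\mathbb Z$ with drift $(d-1)/(d+1)\ge1/3$. It ever decreases by $i$ with probability $d^{-i}$, and conditioning on this event reverses the drift. Reflection at the leaves only hastens the exit. With Markov's inequality, this gives (a). It also gives the last two claims of (d), since at most $T$ excursions from the leaves start within $T$ steps. The first claim of (d) follows from reversibility, which gives $\sum_z\mathrm P_z\{\text{at $y$ at step $t$}\}\le d+1$.

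For (b), the worst starting point is a leaf. An excursion from depth $h$, stopped on exit, has mean length at most $4$. It exits with probability
$$\theta=\frac{d-1}{d^{h+1}-1}\in[d^{-h-1},d^{-h}].$$
Given that it exits, its mean length is at most $3h+1$, so it lasts at most $6t$ steps with probability at least $1/2$. For $i\le\lceil t/4\rceil$, the first $i-1$ excursions do not exit and last at most $6t$ steps in total, with probability at least $1-1/4-1/6$. Summing over $i$ gives the bound $t\theta/16$.

For (c), let $j(z)$ be the distance from the parent of $x$ to the last common ancestor of $z$ and the leaf. From $z$, the leaf is hit before exit with probability $j(z)/(h+1)$. From $x$, the mean number of visits to $z$ before exit is $\deg z\le d+1$. Hence, given that the leaf is hit first, the mean hitting time is at most
$$(d+1)\sum_{j\ge1} j\,d^{h+2-j}\le2(d+1)d^{h+2}.$$
Markov's inequality concludes. $\square$

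PROOF OF LEMMA 2.2. Reveal the sleepers of the visited vertices in the order of first visits. The next vertex and its visiting time are determined by what has been revealed, and its sleepers are independent of this. Since $1-(1-s)q\le e^{-(1-s)q}$ for every $q$, one gets $\mathbb E\{s^Ye^{(1-s)Q}\}\le1$. $\square$

PROOF OF PROPOSITION 2.3. With positive probability, the initial frog becomes a leader at a child of the root. Every exit from that subtree is a visit to the root, which proves the second claim.

Assume recurrence. Let $F_x(N)$ be the total number of exits in the $x$-system with $N$ frogs. We claim that almost surely $F_x(N)\ge N$ for every $x$ and $N$.

If not, there is an $N$ for which the following event has positive probability. Every child $x$ of the root has $F_x(N)\le N-1$, and the first $dN$ entries of the root's stack name each child $N$ times. On this event, assign the value $dN$ to the root, and assign to each subtree the totals of its system with $N$ frogs. Since $1+d(N-1)\le dN$, this is a supersolution. By (S2), the root is visited finitely often, a contradiction.

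Now consider the $x$-system with one frog, on the event that it has finitely many exits. Every stack names each neighbour infinitely often, so all totals are finite, by induction on the depth. Let $g_y$ be the number of exits from $\mathbb T_y$ minus the number of entries into it, the starting frog being counted as an entry. By (S2) and the claim, $g_y\ge0$. Counting the frogs which pass through $y$ gives
$$g_y=\eta_y\mathbf 1\{y\text{ is visited}\}+\sum_{y'\text{ child of }y}g_{y'} .$$
Hence at most $g_x<\infty$ sleepers are woken.

A leader is a walk conditioned on an event of positive probability, and it almost surely wakes infinitely many sleepers. Thus $\Phi(\infty)$ is almost surely infinite. $\square$

## 3. A negative binomial domination

### 3.1. The relay

The following constants depend only on $d$ and $\rho$. Put $p:=\rho/(4(d+1))$, and define $\alpha\in(0,1/2]$ by
$$d^{-2\alpha}=1-\frac{\rho p}{d+1}.$$
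Choose $k=d^r$, with $r\ge1$, such that $(k-1)\alpha\ge2$. Put
$$q:=\tfrac12(d+1)^{-2r-2},\qquad \varepsilon:=\frac{\rho}{1280\,d^3},\qquad\delta:=\frac{\varepsilon q}{2k6^k}.$$

DEFINITION 3.1. Condition $(*)$ means that $G_{t_0}(1-q)<\delta$ for some integer $t_0$. We then put $t_1:=t_0+2r+2$ and $a:=\varepsilon/(2t_1)$.

By Proposition 2.3, recurrence implies $(*)$.

Consider, in the infinite tree, the $x$-system started by waking $x$. Fix two children $s_0$ and $v_1$ of $x$, and a ray $x,v_1,v_2,\dots$. For $i\ge1$, let $s_i$ be a child of $v_i$ other than $v_{i+1}$, and let $B_i$ be the set of the $k$ vertices $r$ levels below $s_i$. Put $B_0:=\{s_0\}$.

Let $\mathcal L$ be the event that the first sleeper of $x$ exists, steps to $s_0$ and never exits $\mathbb T_{s_0}$. Then $\mathbb P\{\mathcal L\}\ge2p$. On $\mathcal L$, we run the following slowed-down process, whose stage $0$ starts at time $1$.

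Stage $i$ starts with a leader at each $z\in B_i$, and runs the corresponding $z$-systems. A sleeper which exits one of them *serves* $z'\in B_{i+1}$ if it then follows the geodesic to $z'$ and never exits $\mathbb T_{z'}$. This geodesic passes through $v_{i+1}$ and has at most $2r+2$ edges. Hence, given the $z$-systems, exiting sleepers serve $z'$ independently, each with probability at least $q$. The first one to serve $z'$ pauses there. The stage ends when all of $B_{i+1}$ is occupied, and the other frogs are then discarded.

Let $X_i$ be the duration of stage $i$. Given the stages completed so far, the paused frogs are independent leaders, and the sleepers below $B_{i+1}$ are unused. Hence $X_1,X_2,\dots$ are i.i.d. (If a stage never ends, define the later ones with auxiliary leaders.) The vertex $v_i$ is visited by time $1+X_0+\dots+X_{i-1}$. A union bound over $z'$ gives
$$\mathbb P\{X_0>t+2r+2\mid\mathcal L\}\le kG_t(1-q),\qquad \mathbb P\{X_1>t+2r+2\}\le kG_t(1-q)^k. \tag{1}$$
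Under $(*)$, it follows that $\mathbb P\{X_0>t_1\mid\mathcal L\}\le1/8$.

### 3.2. Results

PROPOSITION 3.2. *Under $(*)$, for every integer $t\ge0$ and every $s\in[0,1]$,*
$$G_t(s)\le6\,\bigl(1+at(1-s)\bigr)^{-\alpha}. \tag{2}$$
*Furthermore, $\mathbb E\{X_1\}\le\varepsilon/a$.*

The right-hand side of (2) is six times a negative binomial generating function. The next result transfers this to finite trees.

PROPOSITION 3.3. *Under $(*)$, there exist $A$ and $h_0$ with the following property. Let $\mathbb T_x$ have finite height $h\ge h_0$. Call $x$* strong *if, for every $i\le h-h_0$, the system started by waking $x$ visits a proportion at least $1/(2d)$ of the vertices of depth $i$ by time $Ai$. Then $x$ is strong with probability at least $p$.*

### 3.3. Proofs

PROOF OF PROPOSITION 3.2. The *mass* of a system at time $t$ is the sum of $d^{-\text{depth}}$ over the vertices visited by time $t$. Put $\tau(u):=\mathbb E\{\min(X_1,u)\}$.

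*Step 1: mass.* We show that, for every $u\ge1$, the system started by waking $x$ has mass at least $u/(16d\,\tau(u))$ at time $1+t_1+u$, with probability at least $p$.

Let $N=\lfloor u/(8\tau(u))\rfloor$. Markov's inequality for the truncated variables gives $\mathbb P\{X_1+\dots+X_N\ge u\}\le1/8$. Given $\mathcal L$, each vertex of depth $N+1$ in the branch of $v_1$ is therefore visited in time with probability at least $3/4$. Hence, with conditional probability at least $1/2$, at least half of these vertices are visited in time. Their ancestors are visited too, so the mass is at least $(N+1)/(2d)$.

*Step 2: the harmonic moment.* We prove (2) by induction on $t$. Put $z:=at(1-s)$. The bound is trivial if $z\le1$, so assume that $z>1$. Then $t>1/a$, and $u:=\lfloor t/30\rfloor$ satisfies $u\ge t/40\ge t_1+2$. By (1), $(*)$ and the induction hypothesis,
$$\tau(u)\le t_1+k\sum_{j=t_0}^{u}G_j(1-q)^k\le t_1+\frac{k\,\delta\,6^{k-1}}{aq}\int_0^\infty\frac{dy}{(1+y)^{(k-1)\alpha}}\le\frac\varepsilon a. \tag{3}$$
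The integral equals $1/((k-1)\alpha-1)$. It is the harmonic moment of a sum of $k-1$ independent gamma variables of shape $\alpha$.

*Step 3: closing the induction.* Let $J:=\lceil\frac12\log_dz\rceil$, so that $\sqrt z\le d^J\le d\sqrt z$ and $J\le2\sqrt z$. By Lemma 2.1(a), the leader fails to reach depth $J$ by time $u$ with probability at most
$$6J/u\le480a/\sqrt z\le z^{-1/2}.$$

Condition on a leader which does reach depth $J$ by time $u$, and let $y_0,\dots,y_J$ be the geodesic to its first vertex at that depth. For $j<J$, choose a child $x_j$ of $y_j$ other than $y_{j+1}$. Say that trial $j$ succeeds if the first sleeper of $y_j$ exists and steps to $x_j$, and the event of Step 1 holds at $x_j$. The trials are independent, and each succeeds with probability at least $\rho p/(d+1)$. Hence all of them fail with probability at most $d^{-2\alpha J}\le z^{-\alpha}$.

If one trial succeeds, the mass at time $3u$ is at least $d^{-J}u/(16d\,\tau(u))$. Apply Lemma 2.2 at time $3u$, with $t'=18u+6$. Then $Y\le\Phi(t)$. By Lemma 2.1(a) and (3),
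$$(1-s)Q\ge(1-s)\,\frac{\rho}{2d}\cdot\frac{u}{16d\,\tau(u)\,d^J}\ge\frac{\rho\sqrt z}{1280\,d^3\varepsilon}=\sqrt z .$$
Thus
$$G_t(s)\le z^{-1/2}+z^{-\alpha}+e^{-\sqrt z}\le3z^{-\alpha}\le6(1+z)^{-\alpha}.$$
This proves (2). Then (3) holds for every $u$, which bounds $\mathbb E\{X_1\}$. $\square$

PROOF OF PROPOSITION 3.3. Since $X_1$ is integrable, we can choose $A\ge1+t_1$ and $h_0>1+t_1+r$ such that
$$\mathbb P\{X_1+\dots+X_i\le Ai\text{ for all }i\}\ge\tfrac{15}{16},\qquad\sum_{j\ge h_0-r}\mathbb P\{X_1\ge j\}\le\tfrac1{16}.$$
Couple the finite subtree with the infinite one, so that the walks agree until they reach depth $h$. The frogs used in stage $i\ge1$ stay at depth at most $i+1+r+X_i$. Those used in stage $0$ stay at depth at most $1+X_0$.

Given $\mathcal L$, the following therefore holds with probability at least $3/4$. The stages of index less than $h-h_0$ never reach depth $h$, and $v_i$ is visited by time $Ai$ for every $i\le h-h_0$. This is true for every ray through $v_1$. So, with conditional probability at least $1/2$, at least half of these rays are visited on schedule. $\square$

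## 4. Above the threshold

Assume that the model on $\mathbb T$ is recurrent. We may take $A\ge\max(12,h_0+2)$ in Proposition 3.3.

### 4.1. Results

LEMMA 4.1. *There exist an integer $B$ and $c_1>0$ with the following property. Let $\mathbb T_x$ have finite height $h$. Let $\Lambda_x$ be the least $N\ge1$ such that the $x$-system with $N$ frogs, built on the stacks, has at least $K$ exits by time $BK$ for every integer $K\in[N,c_1d^h]$. Then $\mathbb P\{\Lambda_x>N\}\le Ce^{-cN}$, uniformly in $h$.*

### 4.2. Proofs

PROOF OF LEMMA 4.1. The condition is void when $N>c_1d^h$, so let $N\le c_1d^h$. We take $c_1\le d^{-h_0}$, so that $j:=\lfloor\log_dN\rfloor\le h-h_0$.

By Lemma 2.1(a), each starting frog reaches depth $j$ within $12j$ steps, before exiting, with probability at least $1/4$. It does so at a uniform vertex. As long as fewer than $d^j/2$ vertices have been obtained, each frog thus yields a new one with probability at least $1/8$. Strongness depends only on the sleepers, independently for distinct vertices of depth $j$. Hence, except with probability $Ce^{-cN}$, at least $d^j/16$ vertices are obtained and at least $pd^j/32$ of them are strong.

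Call this event $\mathcal E$. On $\mathcal E$, for every $i\le h-h_0$, a proportion at least $p/(64d)$ of depth $i$ is visited by time $A\max(i,N)$.

Let $AN\le t\le d^h$, and apply Lemma 2.2 with $t'=12t$. If $t\le A(h-h_0)$, use the depths $i\le t/A$ and Lemma 2.1(a). Otherwise $t\ge h+1$, and we use the depth $h-h_0$ and Lemma 2.1(b). In both cases, $Q\ge c_2t$ on $\mathcal E$, where $c_2>0$ does not depend on $h$, $N$ or $c_1$.

Take $t=B'K$ and $s=1/2$, where $B'\ge A$ is a large integer, and require $c_1\le1/B'$. Then
$$\mathbb P\{Y<K,\ \mathcal E\}\le2^Ke^{-c_2B'K/2}\le e^{-K}.$$
Summing over $K\ge N$ proves the lemma with $B=13B'$. $\square$

PROOF OF THEOREM 2. Use the stacks on $\mathbb T^n$. Let $\sigma$ be the first time by which every vertex $x$ of level $2$ has received $\Lambda_x$ frogs from its parent. The variables $\Lambda_x$ are tight, and before time $n$ the model has the same law as on $\mathbb T$. Recurrence therefore gives $\mathbb P\{\sigma\le n\}\to1$.

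Fix a leaf, and let $v_0,\dots,v_n$ be the path from the root to it. Let $s_i$ be a child of $v_i$ other than $v_{i+1}$. For $1\le i\le n-2$, let $K_i$ be the least $K\ge\Lambda_{s_i}$ such that
$$c_{v_{i+1}s_{i+1}}\bigl(c_{v_iv_{i+1}}(K)\bigr)\ge\Lambda_{s_{i+1}} .$$
The left-hand side is binomial with parameters $K$ and $(d+1)^{-2}$. By Lemma 4.1, the $K_i$ have uniform exponential tails. Those of even index are independent, and so are those of odd index. Hence there exists $C_1$ such that $\sum_iK_i\le C_1n$, except with probability $d^{-2n}$.

Put $K^*:=\lceil24(d+1)(\log d)\,n\log n\rceil$. Let $h^*$ be the least integer such that $c_1d^{h^*-1}\ge K^*$, and put $i^*:=n-h^*$. For large $n$, one has $d^{h^*}\le CK^*$, $h^*\le3\log n$ and $C_1n\le K^*$.

Suppose that $i<i^*$ and that $s_i$ has received $\Lambda_{s_i}$ frogs by time $t$. By (S1), $s_{i+1}$ has received $\Lambda_{s_{i+1}}$ frogs by time $t+BK_i+2$. Iterating, $s_{i^*}$ has received $\Lambda_{s_{i^*}}$ frogs by time $\sigma+Cn$. It sends $K^*$ frogs to $v_{i^*}$ within $BK^*$ further steps.

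Except with probability $e^{-cK^*}$, at least $K^*/(2d+2)$ of the first $K^*$ entries of the stack of $v_{i^*}$ equal $v_{i^*+1}$. By (S1) and Lemma 2.1(c), the leaf is then visited within $Cd^{h^*}$ further steps, except with probability
$$\Bigl(1-\frac1{2h^*}\Bigr)^{K^*/(2d+2)}\le d^{-2n}.$$
A union bound over the $d^n$ leaves concludes. $\square$

## 5. Exponential decay in the transient phase

From now on, $\pi$ is Poisson. The sleepers then form a Poisson process of paths.

### 5.1. Results

Let $\mathbb H$ be the homogeneous tree of degree $d+1$, with sleepers of density $\mu$ at every vertex. Let $(v_i)_{i\in\mathbb Z}$ be a geodesic. Let $H_i$ be the component of $v_i$ after removal of the edge $v_{i-1}v_i$.

DEFINITION 5.1. Let $p_j$ be the probability that some chain starts with an additional frog born at $v_0$, continues with frogs born in $H_0$, and ends at $v_j$.

PROPOSITION 5.2. *If the model on $\mathbb T$ is transient at density $\mu$, there exists $\gamma>0$ such that $p_j\le Ce^{-\gamma j}$ for every $j$.*

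### 5.2. Proof

We first show that $(p_j)$ is summable. Say that $i$ is a *cut* if no chain which starts with a frog born in $\{v_l:l\le i\}$ reaches $v_{i+1}$. This event depends only on the frogs born outside $H_{i+1}$. It says that, in a $d$-ary subtree in which a whole ray is woken, no frog exits.

A leader wakes a whole ray. By Proposition 2.3 and symmetry, the system with a woken ray thus has finitely many exits almost surely. Condition on the frogs whose paths never exit, and consider the set reached from the ray through them alone. The number of exiting frogs born in this set is conditionally Poisson and almost surely finite, so it vanishes with positive probability. In that case no frog exits. Hence the probability $c_0$ of a cut is positive.

For $j\ge1$, define $p_j^\circ$ like $p_j$, but with chains which start with a sleeper of $v_0$. Consider the event that $-j$ is a cut and that a chain of frogs born in $H_{1-j}$, starting with a sleeper of $v_{1-j}$, reaches $v_1$. By independence, its probability is $c_0p_j^\circ$. On this event, $-j$ is the largest nonpositive cut. These events are therefore disjoint, and $\sum_jp_j^\circ\le1/c_0$.

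A chain counted by $p_j$ either uses a sleeper of $v_0$ or does not. In the second case, the first sleeper of $v_0$, when it exists, can play the role of the additional frog. Hence $p_j\le p_j^\circ+p_j^\circ/(1-e^{-\mu})$, and $(p_j)$ is summable.

Now take a chain to $v_{i+j}$, with $i\ge1$, and consider its last frog born outside $H_i$. This frog hits $v_i$, and its path from then on is a fresh walk. The frogs before it and the frogs after it are distinct. The Mecke formula and the van den Berg–Kesten inequality give $p_{i+j}\le\varphi_i\,p_j$, where
$$\varphi_i:=d^{-i}+\mu\sum_{z\in H_0\setminus H_i}p_{\operatorname{dist}(v_0,z)}\,d^{-\operatorname{dist}(z,v_i)}\le d^{-i}+\mu\sum_{l=0}^{i-1}d^{\,l-i}\sum_{l'\ge l}p_{l'} .$$
The last inequality groups the vertices $z$ according to the vertex $v_l$ at which they branch off the geodesic. Since $\varphi_i\to0$, there exists $i$ with $\varphi_i<1$, and the proposition follows. $\square$

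## 6. Below the threshold

Let $\mu\le\mu'$, and assume that the model is transient at density $\mu'$. Let $\gamma$ be given by Proposition 5.2 at $\mu'$. We work on $\mathbb T^n$ with $n$ large, and fix an integer $T$ with $n\le T\le e^{\sqrt n}$. From now on, *every frog of a chain makes at most $T$ steps*.

### 6.1. Results

DEFINITION 6.1. The *cost* of a vertex $x$ for a chain is the total number of steps made in the chain by frogs born in $\mathbb T_x$. For an integer $L$ chosen below, put
$$\ell_0:=\lfloor n/5\rfloor,\qquad \ell_i:=\ell_0-iL,\qquad T_i:=2^i\ell_0 .$$
Let $b$ be an ancestor of $u$ with $\ell_0/2\le|b|<|u|\le\ell_i$. Use density $\mu'$ at the levels less than $\ell_i$, and density $\mu$ at the other levels. Then $P_i(b,u)$ is the probability that some chain

- starts with an additional frog born at $b$,
- continues with frogs born in $\mathbb T_b$ and ends at $u$,
- gives cost at most $T_i$ to every vertex of level $\ell_i$.

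By Lemma 2.1(d), the mean number of frogs born outside $\mathbb T_b$ which hit $b$ within $T$ steps is at most $CT$. After hitting $b$, each of them is a fresh walk, independent of the frogs born in $\mathbb T_b$. Hence, when the densities are at most those of Definition 6.1,
$$\mathbb P\{\text{one of these frogs starts from $b$ a chain as in Definition 6.1}\}\le CT\,P_i(b,u). \tag{4}$$

LEMMA 6.2. *For every pair $(b,u)$, $P_0(b,u)\le Ce^{-\gamma(|u|-|b|)}+e^{-cn}$.*

For the next result, assume that $\beta:=\mu'-\mu$ is positive, and put
$$T:=\lfloor e^{\kappa\sqrt n}\rfloor,\qquad m:=\Bigl\lceil\max\Bigl(\frac4{\log d},\frac3\gamma\Bigr)\log T\Bigr\rceil,$$
$$j:=\lceil7\mu m/\beta\rceil,\qquad L:=j+3m,\qquad I:=\lceil\log_2T\rceil .$$
Since $IL\le C\kappa^2n$ for large $n$, we can fix $\kappa\in(0,1)$ such that $IL\le\ell_0/4$.

PROPOSITION 6.3 (Doubling the time). *Let $i<I$. Assume that $P_i(b,u)\le T^{-5/2}$ whenever $|u|-|b|=m$. Then, for every pair for which $P_{i+1}$ is defined,*
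$$P_{i+1}(b,u)\le P_i(b,u)+d^ne^{-T}.$$

### 6.2. Proofs

PROOF OF LEMMA 6.2. A chain counted by $P_0$ contains no frog born at a level greater than $2\ell_0$. Indeed, climbing back from there to level $\ell_0$ would give cost more than $\ell_0$ to a vertex of that level.

Consider the additional frog and the frogs born in $\mathbb T_b$ at levels at most $2\ell_0$. By Lemma 2.1(d), the probability that one of them hits the root before the leaves is at most $Cnd^{-\ell_0/2}$. The probability that one of them comes back from the leaves to level $2\ell_0$ within $T$ steps is at most $CTd^{4\ell_0-n}$.

Outside these two events, the chain avoids the root and the leaves. Embed $\mathbb T^n$ in $\mathbb H$, and couple the walks until they hit the root or a leaf. The chain is then one of those in Definition 5.1, at density at most $\mu'$. Proposition 5.2 concludes. $\square$

PROOF OF PROPOSITION 6.3. Fix $b$ and $u$. Call *cells* the vertices of level $\ell_i$. Each subtree $\mathbb T_w\subset\mathbb T_b$ with $|w|=\ell_{i+1}$ can be put in one of two states.

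- *Old:* the densities are those of $P_i$, and each of its cells must have cost at most $T_i$.
- *New:* the density is $\mu$, and $w$ must have cost at most $2T_i$.

When all are old, the probability of a chain to $u$ is $P_i(b,u)$. When all are new, it is $P_{i+1}(b,u)$. We switch the subtrees one at a time. So fix $w$, and fix the states of the others. All chains below start with the additional frog, continue with frogs born in $\mathbb T_b$, and obey the constraints of the other subtrees.

Give $\mathbb T_w$ the density $\mu$. A chain is *light* if every cell of $\mathbb T_w$ has cost at most $T_i$. For $y\in\mathbb T_w$, a chain is *$y$-tolerant* if this holds except for at most one cell, which lies in $\mathbb T_y$. A chain allowed in the new state has at most one exceptional cell in $\mathbb T_w$.

Let $\mathcal Y_l$ be the set of vertices of depth $l$ in $\mathbb T_w$, for $1\le l\le j$. For $y$ in one of these sets, we use the following notation.

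- $\mathcal F_y$ is generated by the frogs born outside $\mathbb T_y$, the additional frog included.
- $\Gamma_y$ is the set of paths from $y$ which, if added as a frog, belong to a light chain to $u$ containing no other frog born in $\mathbb T_y$.
- $R_y:=\mathrm P_y(\Gamma_y)$. This is an increasing function of the configuration, measurable with respect to $\mathcal F_y$.
- $E_y$ is the event that no $y$-tolerant chain to $u$ contains a frog born in $\mathbb T_y$.
- $\mathcal G_y\in\mathcal F_y$ is the event that at most $T^2$ frogs born outside $\mathbb T_y$ hit $y$ within $T$ steps.

By Lemma 2.1(d) and the Poisson tail, $\mathbb P\{\mathcal G_y^c\}\le e^{-T}$. Finally, let $E$ be the event that there is no light chain to $u$.

*Step 1: few frogs can come out of $\mathbb T_y$.* Let $\mathcal A$ be the set of the vertices of $\mathbb T_y$ which end a $y$-tolerant chain. Put $\phi(z):=\mathrm P_z\{\text{hit $y$ within $T$ steps}\}$. We claim that
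$$\mu\,\mathbb E\Bigl\{\sum_{z\in\mathcal A}\phi(z)\Bigm|\mathcal F_y\Bigr\}\le7\mu m\le\beta j\qquad\text{on }\mathcal G_y. \tag{5}$$

By Lemma 2.1(d), the sum of $\phi$ over each depth less than $3m$ in $\mathbb T_y$ is at most $2$. These depths contribute at most $6\mu m$.

Next, take $y_3$ at depth $3m$, with ancestors $y_1$ and $y_2$ at depths $m$ and $2m$. Call $y_1$ *clean* if no frog born outside $\mathbb T_y$ hits it within $T$ steps. On $\mathcal G_y$, the proportion of unclean vertices is at most $2T^3d^{-m}\le2/T$. Suppose that $y_1$ is clean and that a $y$-tolerant chain ends at $y_3$. There are two cases.

- If no cell of $\mathbb T_{y_2}$ is exceptional, take the last frog of the chain born outside $\mathbb T_{y_2}$. It starts from $y_2$ a chain counted by $P_i(y_2,y_3)$.
- Otherwise, stop the chain at its first visit to $y_2$. The stopped chain is light. Its last frog born outside $\mathbb T_{y_1}$ starts from $y_1$ a chain counted by $P_i(y_1,y_2)$.

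Since $y_1$ is clean, the frog in question is born in $\mathbb T_y$ in both cases. The argument for (4) therefore applies conditionally on $\mathcal F_y$, and gives
$$\mathbb P\{y_3\in\mathcal A\mid\mathcal F_y\}\le CT\cdot T^{-5/2}\le1/T .$$
A vertex of $\mathbb T_{y_3}$ can belong to $\mathcal A$ only if $y_3$ does. The sum of $\phi$ over all the subtrees $\mathbb T_{y_3}$ is at most $CT$, and is shared equally between them. So the depths at least $3m$ contribute at most $CT\cdot3/T$. This proves (5) for large $n$.

*Step 2: a Poisson comparison.* Condition on $\mathcal F_y$. Call a frog born in $\mathbb T_y$ *useful* if it hits $y$ within $T$ steps and its path from then on belongs to $\Gamma_y$. The useful frogs and the other frogs form independent Poisson processes. The mean number of useful frogs born at $z$ is $\mu\phi(z)R_y$.

Suppose that $E_y$ fails, and take a chain which witnesses this. Let $f$ be its last frog born in $\mathbb T_y$. Since $u\notin\mathbb T_y$, the part of $f$ used by the chain passes through $y$. Erase everything between the chain's first visit to $y$ and the first visit of $f$ to $y$, and regard the rest of $f$ as a frog born at $y$. The result is a light chain with no other frog born in $\mathbb T_y$. Hence $f$ is useful.

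The first useful frog of the original chain is born in the set $\mathcal A'\subset\mathcal A$ of the vertices reached by $y$-tolerant chains without useful frogs. Thus $E_y$ holds whenever no useful frog is born in $\mathcal A'$. By Jensen's inequality and (5), on $\mathcal G_y$,
$$\mathbb P\{E_y\mid\mathcal F_y\}\ge\mathbb E\Bigl\{\exp\Bigl(-\mu R_y\sum_{z\in\mathcal A'}\phi(z)\Bigr)\Bigm|\mathcal F_y\Bigr\}\ge e^{-\beta jR_y}. \tag{6}$$

*Step 3: one level.* Let $D$ be a decreasing function of the configuration, with values in $[0,1]$. The event $E_y$ is decreasing. The Harris inequality, applied conditionally on $\mathcal F_y$, and (6) give
$$\mathbb E\{D\,\mathbf 1_{E_y}\}\ge\mathbb E\{D\,e^{-\beta jR_y}\}-e^{-T}.$$
If $E$ holds and $E_y$ holds for every $y\in\mathcal Y_l$, the new state has no chain to $u$. All the factors $\mathbf 1_E$, $\mathbf 1_{E_y}$ and $e^{-\beta jR_y}$ are decreasing, so we can replace the indicators $\mathbf 1_{E_y}$ one at a time. This yields
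$$\mathbb P\{\text{no chain in the new state}\}\ge\mathbb E\Bigl\{\mathbf 1_E\exp\Bigl(-\beta j\sum_{y\in\mathcal Y_l}R_y\Bigr)\Bigr\}-d^je^{-T}. \tag{7}$$

*Step 4: averaging over the levels.* The old state contains independent additional frogs, with density $\beta$, on each $\mathcal Y_l$. If one of them, born at $y$, belongs to $\Gamma_y$, there is a light chain to $u$. By convexity of the exponential,
$$\mathbb P\{\text{no chain in the old state}\}\le\mathbb E\Bigl\{\mathbf 1_E\exp\Bigl(-\beta\sum_{l=1}^j\sum_{y\in\mathcal Y_l}R_y\Bigr)\Bigr\}\le\frac1j\sum_{l=1}^j\mathbb E\Bigl\{\mathbf 1_E\exp\Bigl(-\beta j\sum_{y\in\mathcal Y_l}R_y\Bigr)\Bigr\}.$$
Comparing with (7), switching $\mathbb T_w$ from old to new increases the probability of a chain to $u$ by at most $d^je^{-T}$. Summing over $w$ proves the proposition. $\square$

PROOF OF THE LOWER BOUND IN THEOREM 1(b). Choose $\mu'\in(\mu,\mu_c)$. Lemma 6.2, Proposition 6.3 and induction on $i\le I$ give
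$$P_i(b,u)\le Ce^{-\gamma(|u|-|b|)}+e^{-cn}+i\,d^ne^{-T}.$$
Indeed, when $|u|-|b|=m$ and $n$ is large, the right-hand side is at most $T^{-5/2}$, so the induction proceeds.

Take $u$ at level $\ell_I\ge3\ell_0/4$, and let $b$ be its ancestor at level $\lceil\ell_0/2\rceil$. If $u$ is visited by time $T$, it ends a chain of duration at most $T\le T_I$. Applying (4) to the last frog of this chain born outside $\mathbb T_b$ gives
$$\mathbb P\{\mathcal C_n\le T\}\le CT\,P_I(b,u)\le e^{-cn}.\qquad\square$$

## 7. At the threshold

PROOF OF THEOREM 1(c). We first check that Lemma 6.2 applies with $\mu=\mu'=\mu_c$. Suppose that the model were recurrent at $\mu_c$. Then $(*)$ would hold with $\rho=1-e^{-\mu_c/2}$. The number $G_{t_0}(1-q)$ involves the sleepers of finitely many vertices, so it is continuous in $\mu$. Hence $(*)$ would hold at some $\mu\in(\mu_c/2,\mu_c)$. By (2), $\Phi(\infty)$ would be infinite at this transient density, contradicting Proposition 2.3.

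Now put
$$T:=\lfloor\kappa n^2/\log n\rfloor,\qquad m:=\lceil(4/\gamma)\log n\rceil,\qquad h:=\lfloor T/\ell_0\rfloor .$$
For $\kappa$ small and $n$ large, we can choose vertices $y_0,\dots,y_{h+1}$ on one ray, $m$ levels apart, between the levels $\ell_0/2$ and $\ell_0$.

Suppose that $y_{h+1}$ is visited by time $T$. A chain of duration at most $T$ gives cost more than $\ell_0$ to at most $h$ vertices of level $\ell_0$. Hence one of the $h+1$ disjoint sets $\mathbb T_{y_i}\setminus\mathbb T_{y_{i+1}}$ contains none of these vertices.

Stop the chain at its first visit to this $y_{i+1}$. Its last frog born outside $\mathbb T_{y_i}$ starts from $y_i$ a chain counted by $P_0(y_i,y_{i+1})$. By (4) and Lemma 6.2,
$$\mathbb P\{\mathcal C_n\le T\}\le C(h+1)\,T\,(n^{-4}+e^{-cn})\to0.\qquad\square$$
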